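\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\ud{\,\mathrm{d}}
\def\dist{\operatorname{dist}}
\def\diff{\operatorname{Diff}}
\def\cG{\mathcal{G}} \def\cH{\mathcal{H}} \def\cP{\mathcal{P}}
\def\cT{\mathcal{T}} \def\cU{\mathcal{U}} \def\cZ{\mathcal{Z}}
\def\fD{\mathfrak{D}}

\title[Non-hyperbolic ergodic measures by Baire category]
{Non-hyperbolic ergodic limits of periodic measures by a Baire category argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{blender, robust cycle, partial hyperbolicity, non-hyperbolic ergodic measure, periodic measure, Baire category}
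\subjclass[2020]{37D30, 37C40, 37C50, 37D25}

\begin{document}

\begin{abstract}
Bonatti and Zhang proved that, $C^1$-open and densely among non-hyperbolic robustly
transitive diffeomorphisms far from homoclinic tangencies, some non-hyperbolic ergodic
measure has full support and is a limit of hyperbolic periodic measures.
We give a short proof of this theorem and of its counterpart for robust cycles.

The proof takes place in the compact set of those limits of periodic measures whose mean
center exponent is zero. One excursion through a blender shows that every weakly hyperbolic
periodic orbit carries almost all the mass of some measure in this set. By Baire's theorem,
a generic measure in the set is then ergodic and fully supported.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism can be robustly transitive without being hyperbolic, and the blenders of
\cite{BD} produce many such examples. It is natural to ask whether this lack of
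hyperbolicity is detected by an ergodic measure with a zero Lyapunov exponent, that is, by
a \emph{non-hyperbolic} ergodic measure. The first $C^1$-open set of diffeomorphisms with
such measures was found by Kleptsyn and Nalsky \cite{KN}. Two constructions have been used
in this subject.
\begin{itemize}
\item Gorodetski, Ilyashenko, Kleptsyn and Nalsky \cite{GIKN} construct periodic orbits
inductively. Each one follows its predecessor most of the time, and summability conditions
on the errors make the limit ergodic. See also \cite{DG,BDG} and, recently, \cite{CD}.
\item Bochi, Bonatti and D\'iaz \cite{BBD1} construct one orbit whose Birkhoff averages are
controlled at all time scales. For one-dimensional center, refinements of this method give
full support \cite{BBD2}, and full support with positive entropy \cite{BDK}. They do not
address approximation by periodic measures.
\end{itemize}
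Bonatti and Zhang \cite{BZ1} obtained full support together with periodic approximation,
for an open and dense set of systems. They run the first construction, finding each new
orbit by the shadowing lemma of Liao and Gan \cite{L,G}.

In this paper we prove their theorem without either inductive construction. Let $\cZ$ be
the set of measures that have zero mean center exponent and are limits of periodic measures
homoclinically related to a given saddle. There are two steps.
\begin{itemize}
\item A periodic orbit with center exponent $-a$ has mass at least $\tau/(\tau+a)$ for some
measure in $\cZ$, where $\tau>0$ is the expansion rate of a blender
(Proposition~\ref{p.key}).
\item Hence the measures that are almost periodic, and so almost ergodic, are dense in
$\cZ$. Baire's theorem concludes (Section~\ref{s.baire}).
\end{itemize}
The criterion of \cite{GIKN}, the Pliss lemma, hyperbolic times and plaque families are not
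needed. The shadowing statement used in the first step is proved here by the contraction
principle. One argument covers the global and the semi-local setting, and all the center
bundles.

The ingredients have the following origins. The itinerary that follows a periodic orbit and
then visits a blender is the one used in \cite{BZ1}. Its limit measures were studied in
\cite{BZ2}, which contains a close relative of our first step. The rescaling in
Lemma~\ref{l.shadow} is the idea behind \cite{L,G}. Baire arguments for ergodicity and full
support go back to Sigmund \cite{S}, and Abdenur, Bonatti and Crovisier \cite{ABC} apply
them to the closure of the periodic measures of a homoclinic class. What we add is that the
first step allows one to run that argument inside the zero level of the exponent. For
one-dimensional center and minimal strong foliations, the density of ergodic measures in
this level was obtained in \cite{BZ2} by means of \cite{GIKN}.

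\subsection{Statements in the global setting}

Let $M$ be a closed manifold. The \emph{index} of a hyperbolic set is the dimension of its
stable bundle. We consider dominated splittings
\begin{equation}\label{e.split}
E^s\oplus E^c_1\oplus\cdots\oplus E^c_k\oplus E^u,\qquad k\ge1,\quad \dim E^c_j=1,
\end{equation}
with $E^s$ uniformly contracted and $E^u$ uniformly expanded. We write $i_0=\dim E^s$ and,
for an invariant probability measure $\mu$,
\[
\lambda^c_j(\mu)=\int\log\|Df|_{E^c_j}\|\ud\mu .
\]
This is continuous in $\mu$, and it is a Lyapunov exponent when $\mu$ is ergodic.

Let $\cT(M)\subset\diff^1(M)$ be the open set of robustly transitive diffeomorphisms that
have a splitting \eqref{e.split} over $M$ and hyperbolic periodic orbits of indices $i_0$
and $i_0+k$.

\begin{theorem}[\cite{BZ1}]\label{t.global}
For $f$ in an open and dense subset of $\cT(M)$ and for each $j=1,\dots,k$, there is an
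ergodic measure $\mu_j$ such that:
\begin{itemize}
\item $\lambda^c_j(\mu_j)=0$;
\item $\operatorname{supp}\mu_j=M$;
\item $\mu_j$ is a weak$*$ limit of hyperbolic periodic measures of index $i_0+j$.
\end{itemize}
\end{theorem}

Let $\cU(M)$ be the set of non-Anosov robustly transitive diffeomorphisms that cannot be
$C^1$-approximated by diffeomorphisms with a homoclinic tangency. By
\cite[Theorem~D]{BDPR}, $\cT(M)$ contains an open and dense subset of $\cU(M)$. So
Theorem~\ref{t.global} gives:

\begin{mainthm}[\cite{BZ1}]\label{t.A}
Every $f$ in an open and dense subset of $\cU(M)$ has a non-hyperbolic ergodic measure with
support $M$ which is a weak$*$ limit of hyperbolic periodic measures.
\end{mainthm}

\subsection{Statements in the semi-local setting}\label{ss.local}

A \emph{flip-flop configuration} is a robust cycle between a blender $\Lambda$ and a saddle
orbit $q$ whose index is one more than that of $\Lambda$; see Section~\ref{ss.flipflop}.
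Let $V$ be an open neighborhood of such a configuration, possibly $V=M$. Assume that
\begin{itemize}
\item the maximal invariant set $\Gamma$ in $\overline V$ has a splitting \eqref{e.split};
\item the index of $q$ is $i_0+j$, with $1\le j\le k$.
\end{itemize}
Let $\cH$ be the set of periodic orbits homoclinically related to $q$ inside $V$, and let
$H\subset\Gamma$ be the closure of their union. Denote by $\delta_\gamma$ the invariant
probability on a periodic orbit $\gamma$, and put
\[
\cP=\overline{\{\delta_\gamma:\gamma\in\cH\}},\qquad
\cZ=\{\mu\in\cP:\lambda^c_j(\mu)=0\}.
\]

\begin{mainthm}\label{t.B}
The compact set $\cZ$ is non-empty, and the ergodic measures with support $H$ form a
residual subset of it.
\end{mainthm}

If $\gamma_n\in\cH$ and $\delta_{\gamma_n}$ converges to one of these measures, then
$\gamma_n\to H$ in the Hausdorff distance. With Proposition~\ref{p.exist} below, this
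recovers the corresponding semi-local result of \cite{BZ1}. Open and densely among
diffeomorphisms with a robust cycle, some sequence of hyperbolic periodic orbits converges
in measure to a non-hyperbolic ergodic measure, and in the Hausdorff distance to its
support. See also Remark~\ref{r.gikn}.

The paper \cite{BZ1} contains a separate theorem, on Hausdorff limits of periodic orbits
that contain a set of positive entropy with vanishing center exponent. It plays no role in
Theorem~\ref{t.A}, and we do not treat it.

\section{Preliminaries}

We use freely the classical theory of hyperbolic sets, the inclination lemma and Smale's
homoclinic theorem \cite{KH}, as well as the strong invariant foliations \cite{HPS}.
Invariant manifolds of a periodic orbit are those of the whole orbit. We write $m(L)$ for
the conorm of a linear map $L$, and $A_ng=\frac1n\sum_{i=0}^{n-1}g\circ f^i$.

\subsection{Homoclinic classes}\label{ss.homoclinic}

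Two hyperbolic periodic orbits in $V$ are \emph{homoclinically related inside $V$} if they
are joined in both directions by transverse heteroclinic orbits contained in $V$. This is
an equivalence relation. When $V=M$, the set $H$ is the homoclinic class of $q$, and it
contains all the transverse homoclinic points of $q$.

Let $\gamma\in\cH$, and let $O$ be an open set that meets $H$. Some $\gamma'\in\cH$ meets
$O$, and $\gamma\cup\gamma'$ lies in a horseshoe inside $V$. This horseshoe has periodic
orbits that visit $O$ and spend an arbitrarily large proportion of their time near
$\gamma$. Therefore
\begin{equation}\label{e.smale}
\{\delta_\gamma:\gamma\in\cH,\ \gamma\cap O\neq\emptyset\}\ \text{ is dense in }\cP .
\end{equation}

\subsection{Flip-flop configurations}\label{ss.flipflop}

A flip-flop configuration \cite[Section~4]{BBD1} comes with the following objects:
\begin{itemize}
\item a hyperbolic periodic orbit $q$, the \emph{saddle};
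\item a transitive hyperbolic set $\Lambda$ of index one less, the \emph{blender}, which is
the maximal invariant set in a compact neighborhood $U$;
\item a family $\fD$ of compact discs in $U$, of the same dimension as $W^u(q)$;
\item a compact disc $\Delta^u\subset W^u(q)$ and a compact submanifold
$\Delta^s\subset W^s(q)$, of full dimension in these manifolds.
\end{itemize}
We need only two of its properties.
\begin{itemize}
\item[(F1)] If $D\in\fD$, or if $D$ is a disc $C^1$-close to $\Delta^u$, then $f(D)$
contains a disc of $\fD$.
\item[(F2)] Every submanifold $C^1$-close to $\Delta^s$ meets all the discs of $\fD$.
\end{itemize}
In the terms of \cite{BBD1}, (F1) holds because $\fD$ is strictly invariant and
$\Delta^u\in\fD$. Property (F2) holds because the discs of $\fD$ are tangent to a cone field
transverse to $\Delta^s$, and cut $\Delta^s$ at a definite distance from the boundaries. So
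they contain Lipschitz graphs of uniform size across $\Delta^s$.

A \emph{neighborhood} of the configuration is an open set containing $U$, $q$, and the sets
$f^{-n}(\Delta^u)$ and $f^n(\Delta^s)$ for $n\ge0$. The configuration is \emph{split} if it
has a neighborhood satisfying the assumptions of Section~\ref{ss.local} with $k=1$.

\begin{proposition}[{\cite[Sections 4 and 5]{BBD1}}]\label{p.exist}
Flip-flop configurations persist under $C^1$-perturbations. Consider an open set of
diffeomorphisms having two hyperbolic periodic orbits, of indices $a<b$, which vary
continuously and lie in the same chain recurrence class. Then every $f$ in an open and
dense subset has, for each $i\in(a,b]$, a split flip-flop configuration whose saddle has
index $i$.
\end{proposition}

\subsection{Adapted norms}\label{ss.norm}

From here to the end of Section~\ref{s.baire} we work in the setting of Theorem~\ref{t.B}.
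Put
\[
E=E^s\oplus E^c_1\oplus\cdots\oplus E^c_j,\qquad
F=E^c_{j+1}\oplus\cdots\oplus E^c_k\oplus E^u .
\]
By \cite{Go}, there is a metric in which the domination in \eqref{e.split} and the
expansion of $E^u$ hold after one iterate. Let $|v|$ be the largest of the lengths of the
components of $v$ in \eqref{e.split}. For this norm, the continuous functions
\[
\varphi=\log\|Df|_E\|,\qquad \psi=\log m(Df|_F)
\]
satisfy $\varphi<\psi$ on $\Gamma$. Moreover $\varphi=\log\|Df|_{E^c_j}\|$, while
$\psi=\log\|Df|_{E^c_{j+1}}\|$ if $j<k$ and $\psi>0$ if $j=k$. We abbreviate
$\lambda(\mu)=\lambda^c_j(\mu)=\int\varphi\ud\mu$ and
$\lambda(\gamma)=\lambda(\delta_\gamma)$.

Thus a periodic orbit $\gamma\subset\Gamma$ is hyperbolic of index $i_0+j$ if and only if
\begin{equation}\label{e.index}
\int\varphi\ud\delta_\gamma<0<\int\psi\ud\delta_\gamma .
\end{equation}
By domination, the stable and unstable manifolds of such an orbit are tangent to $E$ and
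$F$ at points of $\Gamma$. Heteroclinic intersections in $\Gamma$ between such orbits are
therefore transverse.

The blender has index $i_0+j-1$, so it expands $E^c_j$ uniformly, and
\[
\tau=\min\{\lambda(\nu):\nu\text{ is an invariant probability on }\Lambda\}>0 .
\]

Finally, multiplying the norm on $E$ by $e^u$ replaces $\varphi$ by $\varphi+u\circ f-u$.
For $u=\frac1L\sum_{i=1}^{L-1}iA_i\varphi$, the new function is $A_L\varphi$. The same can
be done on $F$. Hence \emph{for any $L\geq 1$ we may replace $\varphi,\psi$ by
$A_L\varphi,A_L\psi$}. This preserves the inequality $\varphi<\psi$ and the integrals
against invariant measures.

\subsection{Shadowing with weights}

The next lemma is the classical shadowing lemma, read in charts of size $e^{\ell_i}$.

\begin{lemma}\label{l.shadow}
For every $\e>0$ and every small enough $r>0$, there is $\eta>0$ with the following
property. Let $x_i\in\Gamma$ and $\ell_i\le0$ satisfy, for all $i\in\Z$,
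\begin{equation}\label{e.weights}
\varphi(x_i)+\e\le\ell_{i+1}-\ell_i\le\psi(x_i)-\e
\end{equation}
and $\dist(f(x_i),x_{i+1})\le\eta\, e^{\ell_{i+1}}$. Then there is exactly one point $y$
such that, for all $i$,
\[
f^i(y)=\exp_{x_i}(e^{\ell_i}v_i)\quad\text{with }|v_i|\le r .
\]
\end{lemma}

\begin{proof}
We must solve $v_{i+1}=g_i(v_i)$, where
\[
g_i(v)=e^{-\ell_{i+1}}\exp_{x_{i+1}}^{-1}\circ f\circ\exp_{x_i}(e^{\ell_i}v),
\qquad |v|\le r .
\]
We have $|g_i(0)|=O(\eta)$. Let $L_i$ be the block diagonal part of $Dg_i(0)$ with respect
to $E\oplus F$, let $h_i=g_i-L_i$, and let $\theta=e^{-\e/2}$. The factors
$e^{\ell_i-\ell_{i+1}}$ are uniformly bounded, and $e^{\ell_i}\le1$. So \eqref{e.weights}
and the uniform continuity of $Df$, of the splitting and of the norm give, for $r$ and
$\eta$ small,
\[
\|L_i|_E\|\le\theta,\qquad \|L_i^{-1}|_F\|\le\theta,\qquad
\operatorname{Lip}(h_i)\le\tfrac{1-\theta}2 .
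\]
The solutions are the fixed points of the map $\Phi$ defined on sequences by
\[
\Phi(v)_i^E=L_{i-1}v_{i-1}^E+h_{i-1}^E(v_{i-1}),\qquad
\Phi(v)_i^F=L_i^{-1}\big(v_{i+1}^F-h_i^F(v_i)\big).
\]
This map is $\frac{1+\theta}2$-Lipschitz for the supremum norm, and it moves $0$ by
$O(\eta)$. If $\eta$ is small compared with $r$, it is a contraction of the closed ball of
radius $r$ into itself.
\end{proof}

\section{Measures with zero exponent which charge a given periodic orbit}

\begin{proposition}\label{p.key}
For every $\gamma\in\cH$ there is $\mu\in\cZ$ such that
\begin{equation}\label{e.mass}
\mu(\gamma)\ge\frac{\tau}{\tau+|\lambda(\gamma)|}.
\end{equation}
\end{proposition}

The idea is to follow $\gamma$ for a long time, and then to stay near the blender until
almost all of the center contraction has been undone. The center Birkhoff sum first
decreases and then increases back, so it is bounded above. This bound is what
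Lemma~\ref{l.shadow} needs in order to close the orbit.

\begin{proof}
The measures in $\cP$ that satisfy \eqref{e.mass} form a compact set. It is therefore
enough to find, for every small $\e>0$, one of them with $\lambda(\mu)=-\e$.

\medskip\noindent\emph{Step 1: homoclinic orbits through the blender.}
By the inclination lemma there are $D^u\subset W^u(\gamma)$ and $D^s\subset W^s(\gamma)$,
as $C^1$-close to $\Delta^u$ and $\Delta^s$ as we wish, whose backward and forward orbits,
respectively, lie in $V$. By (F1) there are discs $D_0,D_1,\dots$ in $\fD$ with
$D_0\subset f(D^u)$ and $D_{i+1}\subset f(D_i)$. By (F2), each $D_m$ meets $D^s$. So for
every $m\ge1$ there is an orbit $(z_i)_{i\in\Z}$, depending on $m$, with
\[
z_{-1}\in D^u,\qquad z_0,\dots,z_m\in U,\qquad z_m\in D^s .
\]
All these orbits lie in one compact subset of $V$, and hence in $\Gamma$. The sets $D^u$
and $D^s$ are compact and $U$ isolates $\Lambda$. So, given neighborhoods of $\gamma$ and
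$\Lambda$, there is $N$ \emph{independent of $m$} such that
\begin{equation}\label{e.near}
\begin{aligned}
&z_i\text{ is in the neighborhood of }\gamma&&\text{if }i\le-N\text{ or }i\ge m+N,\\
&z_i\text{ is in the neighborhood of }\Lambda&&\text{if }N\le i\le m-N .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: the weights.}
Average $\varphi$ and $\psi$ as in Section~\ref{ss.norm}, with $L$ a large multiple of the
period of $\gamma$. Then $\varphi<0<\psi$ on $\gamma$, and $\varphi>0$ on $\Lambda$. For any
small $\e>0$ we thus have
\begin{itemize}
\item $\varphi+2\e\le\psi$ on $\Gamma$;
\item $\varphi\le-2\e$ and $\psi\ge\e$ on a neighborhood of $\gamma$ in $\Gamma$;
\item $\varphi\ge0$ on a neighborhood of $\Lambda$ in $\Gamma$.
\end{itemize}
Fix $N$ as in \eqref{e.near} for these neighborhoods. Put $b_i=\varphi(z_i)+\e$ and define,
by descending induction,
\[
\ell_i=\begin{cases}
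0&\text{if }i\ge m+N,\\
\ell_{i+1}-b_i&\text{if }-N<i<m+N,\\
\min\{0,\ \ell_{i+1}-b_i\}&\text{if }i\le-N .
\end{cases}
\]
In the middle range $b_i\ge\e$, with at most $4N$ exceptions. Hence
\[
\ell_i\le C:=4N\max|\varphi+\e|\qquad\text{for all }i,
\]
and $\ell_{-N+1}<0$ when $m$ is large, as we now assume. For $i\le-N$ we have $b_i\le-\e$.
So, as $i$ decreases from $-N$, the number $\ell_i$ increases until it reaches $0$ at some
time $i=-n$, where $n=n(m)\geq N$. It then stays at $0$.

For $-n<i<m+N$ the increment $\ell_{i+1}-\ell_i$ equals $b_i$. For all other $i$ it lies in
$[b_i,0]$, and $z_i$ is in the neighborhood of $\gamma$. In both cases \eqref{e.weights}
holds with $x_i=z_i$. Moreover,
\begin{equation}\label{e.sum}
\sum_{-n<i<m+N}\big(\varphi(z_i)+\e\big)=-\ell_{-n+1}\in\big[0,\max|\varphi+\e|\big].
\end{equation}

\medskip\noindent\emph{Step 3: the limit measure.}
Let $\mu_m$ be the empirical measure of the segment $(z_i)_{-n<i<m+N}$, and let $\mu$ be
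the limit of $\mu_m$ along a subsequence. The measure $\mu$ is invariant, and
$\lambda(\mu)=-\e$ by \eqref{e.sum}. Since \eqref{e.near} applies to arbitrarily small
neighborhoods, $\mu$ is carried by $\gamma\cup\Lambda$. Therefore
\[
0>\lambda(\mu)\ge-\mu(\gamma)\,|\lambda(\gamma)|+(1-\mu(\gamma))\,\tau ,
\]
which gives \eqref{e.mass}. It remains to show that $\mu\in\cP$.

\medskip\noindent\emph{Step 4: closing.}
Fix a small $r>0$, the corresponding $\eta$ from Lemma~\ref{l.shadow}, and a point
$p\in\gamma$. Choose times $\alpha\le-n$ and $\beta\ge m+N$ such that $z_\alpha$ and
$z_\beta$ are within $\eta e^{-C}/2$ of $p$. Since $D^u$ and $D^s$ are compact, we can do
this with $|\alpha+n|$ and $\beta-m$ bounded independently of $m$. Consider two finite
strings of points with weights,
\[
\sigma=(z_i,\ \ell_i-C)_{\alpha\le i<\beta},\qquad
\rho=(f^i(p),\ -C)_{0\le i<\#\gamma}.
\]
As $\ell_\alpha=\ell_\beta=0$, every bi-infinite concatenation
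$\omega\in\{\rho,\sigma\}^{\Z}$ satisfies the hypotheses of Lemma~\ref{l.shadow}. Let
$y(\omega)$ be the point it provides. If $r$ is small, the orbit of $y(\omega)$ lies in $V$,
and hence in $\Gamma$.

By uniqueness, $y(\omega)$ depends continuously on $\omega$, shifting $\omega$ moves
$y(\omega)$ along its orbit, and $y(\cdots\rho\rho\cdots)=p$. It follows that
$y(\cdots\sigma\sigma\cdots)$ lies on a periodic orbit $\gamma'$, and that the points
\[
y(\cdots\rho\rho\sigma\sigma\cdots)\qquad\text{and}\qquad
y(\cdots\sigma\sigma\rho\rho\cdots)
\]
are heteroclinic from $\gamma$ to $\gamma'$ and from $\gamma'$ to $\gamma$.

Summing \eqref{e.weights} along $\sigma$ shows that the average of $\varphi$ there is at
most $-\e$, and that of $\psi$ is at least $\e$. So $\gamma'$ satisfies \eqref{e.index} as
soon as $r$ is small, independently of $m$. The heteroclinic intersections are then
transverse, and $\gamma'\in\cH$.

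Finally, $\gamma'$ follows $\sigma$ at distance $O(r)$, and $\sigma$ is the segment defining
$\mu_m$ extended by a number of points bounded independently of $m$. Taking $r$ small, and
then $m$ large in the subsequence, makes $\delta_{\gamma'}$ as close to $\mu$ as we wish.
Thus $\mu\in\cP$.
\end{proof}

\section{Generic measures with zero exponent: proof of Theorem~\ref{t.B}}\label{s.baire}

Proposition~\ref{p.key}, applied to $q$, shows that $\cZ\neq\emptyset$. Given a continuous
function $g$, an open set $O$ that meets $H$, and $\e>0$, let $\cG(g,O,\e)$ be the set of
$\mu\in\cZ$ such that
\[
\mu(O)>0\qquad\text{and}\qquad
\Big\|A_ng-\int g\ud\mu\Big\|_{L^1(\mu)}<\e\quad\text{for some }n\ge1 .
\]
This set is open in $\cZ$. We claim that it is dense.

Let $\mu_0\in\cZ$. By \eqref{e.smale}, there is $\gamma\in\cH$ meeting $O$ with
$\delta_\gamma$ arbitrarily close to $\mu_0$. In particular $\lambda(\gamma)$ is arbitrarily
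close to $0$. Proposition~\ref{p.key} gives $\mu\in\cZ$ of the form
\[
\mu=(1-t)\delta_\gamma+t\nu,\qquad t\le|\lambda(\gamma)|/\tau ,
\]
where $\nu$ is a probability measure. So $\mu$ is close to $\mu_0$, and $\mu(O)>0$. If $n$
is the period of $\gamma$, then $A_ng=\int g\ud\delta_\gamma$ on $\gamma$. Hence
\[
\Big\|A_ng-\int g\ud\mu\Big\|_{L^1(\mu)}\le4t\max|g|,
\]
which is less than $\e$ for small $t$. This proves the claim.

Let $g$ range over a countable dense set of continuous functions, $O$ over the members of a
countable basis that meet $H$, and $\e$ over the positive rationals. By Baire's theorem,
the intersection of the sets $\cG(g,O,\e)$ is residual in $\cZ$. Let $\mu$ belong to it.
Like every measure in $\cP$, it is carried by $H$. It charges every $O$, so its support is
$H$.

The Birkhoff limit $g^*$ of $g$ is the conditional expectation of $A_ng$ with respect to
the invariant sets, for every $n$. Therefore
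\[
\Big\|g^*-\int g\ud\mu\Big\|_{L^1(\mu)}
\le\inf_n\Big\|A_ng-\int g\ud\mu\Big\|_{L^1(\mu)}=0 .
\]
Thus $g^*$ is almost everywhere constant for a dense set of functions $g$, and $\mu$ is
ergodic. \qed

\begin{Remark}\label{r.gikn}
The semi-local theorem of \cite{BZ1} also asserts the existence of a sequence of orbits
satisfying the criterion of \cite{GIKN}. This too follows from Proposition~\ref{p.key}. Let
$\gamma$ and $\mu$ be as there, let $\kappa=\tau/(\tau+2|\lambda(\gamma)|)$, and take
arbitrarily small disjoint balls around the points of $\gamma$. If $\gamma'\in\cH$ and
$\delta_{\gamma'}$ is close to $\mu$, then each ball contains a proportion at least
$\kappa/\#\gamma$ of the points of $\gamma'$. Selecting equally many points in each ball
shows that $\gamma'$ is $(\e,\kappa)$-good for $\gamma$ in the sense of \cite{BDG,BZ1},
with $\e$ as small as we wish. Also $\lambda(\gamma')$ is arbitrarily close to $0$, and
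$\#\gamma'$ is arbitrarily large because $\mu$ is not a periodic measure. Iterating gives a
sequence with $\sum\e_n<\infty$ and $\prod\kappa_n>0$.
\end{Remark}

\section{Full support for robustly transitive diffeomorphisms: proof of
Theorem~\ref{t.global}}

It remains to find flip-flop configurations whose saddles have homoclinic class $M$. That
the homoclinic classes are open and densely equal to $M$ is known from \cite{ACS} and
\cite[Theorem~E]{BDPR}. We include a proof, by the usual argument with a chain of blenders,
since the tools are at hand.

\subsection{The open and dense set}

Let $\widetilde\cT(M)$ be the set of $f\in\cT(M)$ having hyperbolic periodic orbits
$q_0,\dots,q_k$, of indices $i_0,\dots,i_0+k$, such that for each $j=1,\dots,k$:
\begin{itemize}
\item $f$ has a flip-flop configuration whose saddle is homoclinically related to $q_j$,
and whose blender contains an orbit homoclinically related to $q_{j-1}$;
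\item the same holds for $f^{-1}$, with $q_j$ and $q_{j-1}$ exchanged.
\end{itemize}
These conditions are open. They are also dense in $\cT(M)$. Indeed, by transitivity $M$ is a
single chain recurrence class. So Proposition~\ref{p.exist}, applied to $f$ and to
$f^{-1}$, provides the $2k$ configurations on an open and dense set. And for a
$C^1$-generic diffeomorphism, any two hyperbolic periodic orbits with the same index and in
the same chain recurrence class are homoclinically related \cite{BC}.

\subsection{Density of homoclinic points}

\begin{lemma}\label{l.dense}
If $f\in\widetilde\cT(M)$, then the homoclinic class of each $q_j$ is $M$.
\end{lemma}

\begin{proof}
For $l\le j$, let $X_{l,j}$ be the closure of $W^u(q_l)\cap W^s(q_j)$. By domination, all
these intersections are transverse. We must show that $X_{j,j}=M$.

First, $X_{0,k}=M$. Fix $r>0$. The manifold $W^s(q_k)$ is transverse to $E^u$. So there is
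an open neighborhood $B$ of $q_k$ such that the strong unstable disc of radius $r$ around
any point of $B$ meets $W^s(q_k)$. The same is then true around any point of
$\bigcup_{n\ge n_0}f^{-n}(B)$, for $n_0$ large. This set is open and, by transitivity,
dense. The symmetric argument, with $r$ arbitrary, shows that $W^u(q_0)$ is dense. Hence,
for a dense set of points of $W^u(q_0)$, the strong unstable disc of radius $r$ meets
$W^s(q_k)$. These discs lie in $W^u(q_0)$ and $r$ is arbitrary, so $X_{0,k}=M$.

Next, $X_{l,j}\subset X_{l,j-1}$ for $l<j$. Let $D$ be an open subset of $W^u(q_l)$ that
meets $W^s(q_j)$, and consider the $j$-th configuration of $f$. By the inclination lemma,
some iterate of $D$ contains a disc $C^1$-close to $\Delta^u$. By (F1) and compactness,
some point of $D$ has a forward orbit that eventually stays in $U$. This point lies in the
stable manifold $W^s(x)$ of a point $x\in\Lambda$. The intersection of $D$ and $W^s(x)$ is
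transverse by domination, since $\Lambda$ has index $i_0+j-1\ge i_0+l$. As $\Lambda$ is a
basic set containing an orbit homoclinically related to $q_{j-1}$, the manifold
$W^s(q_{j-1})$ accumulates on $W^s(x)$ in the $C^1$ topology. So it meets $D$, which proves
the inclusion.

The same argument for $f^{-1}$ gives $X_{l,j}\subset X_{l+1,j}$ for $l<j$. Hence
$M=X_{0,k}\subset X_{0,j}\subset X_{j,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.global}]
Let $f\in\widetilde\cT(M)$ and $1\le j\le k$. Apply Theorem~\ref{t.B} to the $j$-th
configuration of $f$, with $V=M$. By Lemma~\ref{l.dense}, $H=M$. So $\cZ$ contains an
ergodic measure $\mu_j$ with support $M$. By the definition of $\cZ$, it satisfies
$\lambda^c_j(\mu_j)=0$ and is a limit of hyperbolic periodic measures of index $i_0+j$.
\end{proof}

\end{document}
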